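\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\re}{\operatorname{Re}}

\title[a.e. Divergence on Compact Lie Groups]{a.e. Divergence of Fourier Series on Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the theorem of Carleson and Fefferman on polyhedral partial sums does not extend from tori to compact Lie groups. Precisely, if a face of the summation polytope meets a wall of the Weyl chamber obliquely along a set of full dimension, then some continuous function has unbounded partial sums almost everywhere. The proof uses the random translations and random signs behind Stein's maximal theorem. The main step is to disprove the weak-type $(2,2)$ inequality, which we do by placing a tree of Gaussian fields near the wall.

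We also treat spectral sums. For certain left-invariant metrics on $SU(2)\times SU(2)\times\T$, arbitrarily close to a bi-invariant one, the weight $\log^2\lambda$ in the convergence theorem of Meaney, M\"uller and Prestini cannot be replaced by any weight of smaller order.

Our main application is the divergence of cubic partial sums on $U(n)$, $n\ge2$, and on every compact simple Lie group of rank at least two. A further application determines the critical logarithmic modulus of continuity for the spectral sums above.
\end{abstract}

\maketitle

\section{Introduction}

Carleson \cite{Ca} proved that the Fourier series of a square-integrable function on the circle converges a.e. Fefferman \cite{F1} deduced the same result on tori, for partial sums over the dilates of a fixed polytope. In this paper we show that the corresponding statement is false for the Peter--Weyl series on nonabelian groups, even for continuous functions. The main results are Theorems~\ref{thm1} and~\ref{thm2}, and the main application is Theorem~\ref{App1}.

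Stein \cite{St} showed that, for operators commuting with the translations of a compact group, a.e. convergence on $L^2$ forces a weak-type $(2,2)$ bound for the maximal operator. If the bound fails, one adds translates of the offending functions with random signs and obtains divergence. Gao and Grafakos \cite{GG} recently extended this principle to bilinear operators and used it to derive divergence theorems from the failure of maximal estimates. We follow the same scheme. A truncation added to the randomization makes the final function continuous. Most of our work goes into constructing the offending functions.

Polyhedral sums on compact semisimple groups were studied by Stanton and Tomas \cite{ST}. They proved a.e. convergence for central functions in a range of $L^p$ spaces containing $L^2$, and divergence for general functions when $p<2$. Whether every $L^2$ function on a compact connected Lie group has an a.e. convergent Fourier series is recorded as an open problem by Grow and Myers \cite{GM1,GM2}, who obtain convergence under smoothness assumptions. For spectral sums of an invariant sub-Laplacian $\cL$ on a connected Lie group, Meaney, M\"uller and Prestini \cite{MMP} proved a.e. convergence when $\log(2+\cL)f\in L^2$; see also \cite{Me,CDY}. To our knowledge, no $L^2$ counterexample was known in either of these two settings.

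We now fix the framework. Let $G$ be a compact connected Lie group with normalized Haar measure $\mu$, and set $(\tau_gf)(x)=f(g^{-1}x)$. Choose a maximal torus with Lie algebra $\mathfrak t$, a Weyl-invariant inner product on $\mathfrak t^*$, and a system of simple roots. Let $\mathcal C\subset\mathfrak t^*$ be the closed dominant chamber and $\rho$ the half-sum of the positive roots. The irreducible representations $(\Pi_\lambda,V_\lambda)$ are indexed by their highest weights $\lambda\in\widehat G\subset\mathcal C$. We write $P_\lambda$ for the orthogonal projection onto the span of the matrix coefficients of $\Pi_\lambda$.

\begin{definition}\label{def1}
A \emph{polyhedral gauge} is a continuous, piecewise linear function $q:\mathcal C\to[0,\infty)$ that is positively homogeneous of degree one and vanishes only at $0$.
\begin{itemize}
\item Fix $\kappa=0$ or $\kappa=\rho$. The partial sums associated with $q$ are
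\[
S_Rf=\sum_{\lambda\in\widehat G,\ q(\lambda+\kappa)\le R}P_\lambda f,\qquad R=1,2,\dots.
\]
\item We call $q$ \emph{oblique} if there are a simple root $\alpha$, a nonzero point $\lambda_0\in\mathcal C$ orthogonal to $\alpha$ and to no other simple root, and a vector $\nu$ with $\langle\nu,\alpha\rangle\ne0$, such that $q=\langle\nu,\cdot\rangle$ in a neighborhood of $\lambda_0$ in $\mathcal C$.
\end{itemize}
\end{definition}

Every Weyl-invariant convex polytope with the origin in its interior defines a polyhedral gauge. The example to keep in mind is $G=U(2)$, where $\mathcal C=\{\lambda_1\ge\lambda_2\}$, with $q(\lambda)=\max(|\lambda_1|,|\lambda_2|)$. The square $\{q\le1\}$ has a corner on the wall $\lambda_1=\lambda_2$, so $q$ is oblique.

Our first main result is the following.

\begin{theorem}\label{thm1}
Let $G$ be a compact connected Lie group and let $q$ be an oblique polyhedral gauge. Then there is a continuous function $f$ on $G$ such that
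\[
\limsup_{R\to\infty}|S_Rf(x)|=\infty\qquad\text{for almost every }x\in G.
\]
\end{theorem}

In Section~\ref{Lap} we prove, by a different construction, a sharp divergence theorem for invariant Laplacians. Sections~\ref{APP} and~\ref{MOD} contain applications. Our results do not decide the case of spherical sums for a bi-invariant metric. Nor do they cover gauges that are not oblique, which include those on $SU(2)$ and that of the convex hull of a regular Weyl orbit.

\medskip
{\bf Notation:} A \emph{polynomial} on a compact group is a finite sum of matrix coefficients. We set $S^*f=\sup_R|S_Rf|$. Lipschitz constants refer to a fixed left-invariant Riemannian metric. We write $A\lesssim B$ if $A\le CB$, where $C$ is independent of the large parameters $n,M,N$ used below.

\section{Some preliminary results}

We start with the Rademacher--Menshov inequality; see \cite{KS}.

\begin{lemma}\label{RM}
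If $Q_1\le\dots\le Q_N$ are orthogonal projections on an $L^2$ space, then
\[
\Big\|\max_{J\le N}|Q_Jf|\Big\|_2\le C\log(2N)\|f\|_2
\]
with an absolute constant $C$.
\end{lemma}

The next two lemmas are versions of Stein's argument \cite{St,GG}. The first turns an example that lives on a small set into a bounded example that lives on a large set. We call a nonnegative operator $\cT$ sublinear if $\cT(f+h)\le\cT f+\cT h$ and $\cT(cf)=|c|\cT f$.

\begin{lemma}\label{amp}
Let $\cT$ be a sublinear operator on $L^2(G)$, of norm at most $A$, that commutes with all $\tau_g$. Let $0<\sigma\le1$ and $0<\Lambda\le A$, and let $f$ be a Lipschitz function with
\[
\|f\|_2^2+\|f\|_6^6\le C_0\sigma,\qquad \mu\{\cT f\ge\Lambda\}\ge\sigma/C_0 .
\]
Then there is a polynomial $F$ such that $\|F\|_\infty\le1$, $\Lip F\le2\sigma^{-1}\Lip f$, and
\[
\mu\big\{\cT F\ge c\,\Lambda^{3/2}A^{-1/2}\big\}\ge c,
\]
where $c>0$ depends only on $C_0$.
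\end{lemma}

\begin{proof}
Let $s=\lceil1/\sigma\rceil$ and $h=\sum_{i=1}^s\varepsilon_i\tau_{g_i}f$, where the $g_i$ are Haar distributed, the $\varepsilon_i$ are random signs, and all are independent. Put $E=\{\cT f\ge\Lambda\}$. The expected measure of $\bigcup_i g_iE$ is
\[
1-(1-\mu(E))^s\ge1-e^{-1/C_0}=:4c_1 .
\]
If $h'$ is obtained from $h$ by changing $\varepsilon_i$, then $\cT h+\cT h'\ge2\Lambda$ a.e. on $g_iE$. Hence $\E\,\mu\{\cT h\ge\Lambda\}\ge2c_1$, and so $\mu\{\cT h\ge\Lambda\}\ge c_1$ with probability at least $c_1$.

For fixed $x$, the number $h(x)$ is a sum of independent symmetric random variables. Since $\|f\|_4^4\le\|f\|_2^2+\|f\|_6^6$, expanding the sixth power gives
\[
\E\|h\|_6^6\le C\big(s\|f\|_6^6+s^2\|f\|_4^4\|f\|_2^2+s^3\|f\|_2^6\big)\le C(C_0).
\]
We can therefore fix a realization with $\mu\{\cT h\ge\Lambda\}\ge c_1$ and $\|h\|_6^6\le C_1=C_1(C_0)$.

For $K\ge1$ put $h_K=h\min(1,K/|h|)$. Then
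\[
\|h_K\|_\infty\le K,\qquad \Lip h_K\le s\Lip f,\qquad \|h-h_K\|_2^2\le C_1K^{-4}.
\]
Average the translates $\tau_gh_K$ against a nonnegative polynomial of integral one that is sufficiently concentrated near the identity. This gives a polynomial $F_1$ with the same two uniform bounds and with $\|h-F_1\|_2^2\le2C_1K^{-4}$. By Chebyshev's inequality,
\[
\mu\{\cT(h-F_1)\ge\Lambda/2\}\le8C_1A^2\Lambda^{-2}K^{-4}\le c_1/2
\]
if $K$ is a large multiple of $(A/\Lambda)^{1/2}$. The function $F=F_1/K$ has the required properties.
\end{proof}

\begin{lemma}\label{div}
Let $(S_R)$ be an increasing family of finite rank orthogonal projections on $L^2(G)$ that commute with all $\tau_g$. Assume that every polynomial $F$ satisfies $S_RF=F$ for large $R$. Let $F_k$ be polynomials with
\[
\|F_k\|_\infty\le1,\qquad\mu\{S^*F_k\ge\Lambda_k\}\ge c>0 .
\]
Let $b_k>0$ satisfy $\sum b_k<\infty$ and $b_k\Lambda_k\to\beta\in(0,\infty]$. Then there are $g_k\in G$ and signs $\varepsilon_k$ such that the continuous function $f=\sum_k\varepsilon_kb_k\tau_{g_k}F_k$ satisfies
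\[
\limsup_{R\to\infty}|S_Rf(x)-f(x)|\ge\beta\qquad\text{for almost every }x.
\]
\end{lemma}

\begin{proof}
Put $E_k=\{S^*F_k\ge\Lambda_k\}$. For independent Haar distributed $g_k$ and fixed $x$, the events $x\in g_kE_k$ are independent and have probability at least $c$. By the Borel--Cantelli lemma and Fubini's theorem, we can fix the $g_k$ so that almost every $x$ lies in infinitely many $g_kE_k$.

Fix such an $x$ and write $f_k=b_k\tau_{g_k}F_k$. For each $k$ with $x\in g_kE_k$, choose $R_k$ with $|S_{R_k}f_k(x)|\ge b_k\Lambda_k$. For any fixed $R_0$ we have $\sup_{R\le R_0}|S_Rf_k(x)|\le C(R_0)b_k\to0$. Hence $R_k\to\infty$ along these $k$.

Now let the signs be random. Changing $\varepsilon_k$ changes $S_{R_k}f(x)-f(x)$ by at least $2(b_k\Lambda_k-b_k)$. Thus
\[
|S_{R_k}f(x)-f(x)|\ge b_k\Lambda_k-b_k
\]
with probability at least $1/2$. By Fatou's lemma this happens for infinitely many $k$ with probability at least $1/2$, and then $\limsup_R|S_Rf(x)-f(x)|\ge\beta$. This last event does not depend on any finite set of signs, because $S_Rf_k=f_k$ for large $R$. So it has probability one. Fubini's theorem completes the proof.
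\end{proof}

Next we work on the model group $G_0=SO(3)\times\T$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On $SU(2)$, and on its quotient $SO(3)$, define
\[
L_rf(g)=-i\frac{d}{dt}\Big|_{t=0}f\big(g\exp(it\sigma_r/2)\big),\qquad L_\pm=L_1\pm iL_2 .
\]
The irreducible representations of $G_0$ are the products of the spin $\ell$ representation $\pi_\ell$ and the character $e^{ij\theta}$, with $\ell\ge0$ and $j$ integers. We denote them by $(\ell,j)$. If $e_m$, $|m|\le\ell$, is the standard weight basis of $\pi_\ell$, then $L^2(G_0)$ is the orthogonal sum of the spaces
\[
\mathcal H_{\ell,m,j}=\big\{\langle\pi_\ell(g)e_m,w\rangle e^{ij\theta}:\ w\in\mathbb C^{2\ell+1}\big\}.
\]
We call $k=\ell-m$ the \emph{level} of $\mathcal H_{\ell,m,j}$, and let $Q_k$ be the projection onto the sum of all spaces of level $k$. For $\phi\in\mathcal H_{m+k,m,j}$ we have
\begin{equation}\label{ladder}
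\begin{gathered}
L_3\phi=m\phi,\qquad L_-L_+\phi=k(2m+k+1)\phi,\\
\|L_\pm\phi\|_2^2\le(k+1)(2m+k+1)\|\phi\|_2^2 .
\end{gathered}
\end{equation}

Taking for $w$ a standard complex Gaussian vector, we obtain a random element $X$ of $\mathcal H_{\ell,m,j}$, which we call its \emph{Gaussian field}. At every point $x$, the value $X(x)$ is a standard complex Gaussian variable, with $\E|X(x)|^2=1$.

The following lemma says that multiplication by a fixed function almost preserves the level when $m$ is large. For $k=0$ it is a form of the compactness of the commutators of the Szeg\H o projection \cite{Co}.

\begin{lemma}\label{comm}
Fix $k\ge0$ and $h\in L^\infty(G_0)$. Let $X$ be the Gaussian field of $\mathcal H_{m+k,m,j}$. Then $\E\|(1-Q_k)(hX)\|_2^2\to0$ as $m\to\infty$, uniformly in $j$.
\end{lemma}

\begin{proof}
We have $\E\|hX\|_2^2=\|h\|_2^2$. By density and the triangle inequality, we may assume that $h$ is smooth and $L_3h=sh$ for some integer $s$. Let $\phi\in\mathcal H_{m+k,m,j}$. The operators $L_\pm$ are derivations, so \eqref{ladder} gives
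\[
\big\|\big(L_-L_+-k(2m+k+1)\big)(h\phi)\big\|_2\le C_{h,k}\sqrt m\,\|\phi\|_2 .
\]
Also $L_3(h\phi)=(m+s)h\phi$. Therefore $L_-L_+$ multiplies the component of $h\phi$ of level $k'$ by $k'(2m+2s+k'+1)$. If $m$ is large, then for all $k'\ne k$ this number differs from $k(2m+k+1)$ by at least $m$. Hence $\|(1-Q_k)(h\phi)\|_2\le C_{h,k}m^{-1/2}\|\phi\|_2$.
\end{proof}

The next lemma is the heart of the proof of Theorem~\ref{thm1}. The tree and its left-to-right ordering come from the classical rearrangement of the Haar system due to Ul'yanov and Olevskii; see \cite{KS}. Karagulyan \cite{Ka} used such trees for directional Hilbert transforms. Here no rearrangement is needed, because the levels supply the order.

\begin{lemma}\label{tree}
Let $a\ne0$ and $b>0$. Let $n$ be large and put $N=2^n-1$. There are polynomials $\psi,\psi_1,\dots,\psi_N$ on $G_0$ and compact intervals $W_1<\dots<W_N$, at mutual distance greater than $1$, such that:
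\begin{enumerate}
\item[(i)] $\psi_i$ involves only representations $(\ell,j)$ with $a\ell+bj\in W_i$;
\item[(ii)] $\|\psi\|_6\le2\sqrt n$ and $\|\psi-\sum_i\psi_i\|_2\le1/n$;
\item[(iii)] $\max_{J\le N}|\sum_{i\le J}\psi_i|>n/5$ on a set of measure at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $I=(I_1,\dots,I_d)$ of signs put $p(I)=\sum_rI_r2^{-r}$. Distinct words have distinct values of $p$. The $N$ words of length less than $n$, including the empty word, are called nodes, and we order them by $p$.

To each node we shall assign integers $k_I,m_I\ge0$, and we then choose an integer $j_I$ with $|am_I+bj_I|\le b$. Let $X_I$ be independent Gaussian fields of the spaces $\mathcal H_{m_I+k_I,m_I,j_I}$. Define
\[
E_\emptyset=G_0,\qquad E_{I+}=E_I\cap\{\re X_I>0\},\qquad E_{I-}=E_I\setminus E_{I+},\qquad\phi_I=\mathbf 1_{E_I}X_I .
\]

We first look at the partial sums. Fix $x$, and let $\omega$ be the word of length $n$ with $x\in E_\omega$. Only the initial segments $\omega|_d$, $0\le d<n$, have $\phi_I(x)\neq0$. The word $\omega|_d$ is determined by the fields at nodes of smaller length. Hence $Z_d=X_{\omega|_d}(x)$, $0\le d<n$, are independent standard complex Gaussians. Moreover, $p(\omega|_d)<p(\omega)$ exactly when $\re Z_d>0$. Thus
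\[
\sum_I\phi_I(x)=\sum_dZ_d,\qquad\re\sum_{p(I)<p(\omega)}\phi_I(x)=\sum_d(\re Z_d)_+ .
\]
We have $\E|\sum_dZ_d|^6=6n^3$ and $\E(\re Z_d)_+=1/(2\sqrt\pi)>1/4$. We use Fubini's theorem, the law of large numbers and Markov's inequality. For large $n$ they show that, with probability at least $1/2$,
\begin{equation}\label{good}
\Big\|\sum_I\phi_I\Big\|_6^6\le24n^3,\qquad
\mu\Big\{\max_{t}\Big|\sum_{p(I)<t}\phi_I\Big|\ge\frac n4\Big\}\ge\frac34 .
\end{equation}
This holds for every choice of the parameters.

We now choose the parameters so as to locate the spectrum of $\phi_I$. Let $\epsilon>0$ be small. Right translation by $y_t=(\exp(iat\sigma_3/2),e^{ibt})$ acts on $\mathcal H_{\ell,m,j}$ as multiplication by $e^{it(am+bj)}$. So it rotates each $X_J(x)$ by an angle of size at most $b|t|$, and changes the sign of $\re X_J(x)$ with probability at most $b|t|/\pi$. Since $X_I$ is independent of $E_I$, it follows that
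\[
\E\|\phi_I(\cdot\,y_t)-\phi_I\|_2^2\le2nb|t|+2b^2t^2 .
\]
The mean of $|e^{it\xi}-1|^2$ over $|t|\le2/L$ is at least $1$ when $|\xi|\ge L$. Consequently there is $L=L(n,b,\epsilon)$ for which the component of $\phi_I$ in the spaces with $|am+bj|>L$ has expected squared norm at most $\epsilon$. The number $L$ does not depend on the $k_I$ and $m_I$.

Next choose the $k_I$ so that $ak_I$ increases with $p(I)$, by steps of at least $2L+2$. This is possible for either sign of $a$. Put $W_I=[ak_I-L,ak_I+L]$.

Finally choose the $m_I$ by induction on the length of $I$. The law of $E_I$ is fixed by the earlier choices. We apply Lemma~\ref{comm} with $h=\mathbf 1_{E_I}$, conditionally on $E_I$, and use dominated convergence. For large $m_I$ we get $\E\|(1-Q_{k_I})\phi_I\|_2^2\le\epsilon$.

Since $a\ell+bj=a(\ell-m)+(am+bj)$, the component $\phi_I'$ of $\phi_I$ in the representations with $a\ell+bj\notin W_I$ satisfies $\E\|\phi_I'\|_2^2\le2\epsilon$. If $\epsilon$ is small enough, some realization satisfies \eqref{good} and $\sum_I\|\phi_I'\|_2\le1/(4n)$. Truncating the Fourier series of $\phi_I-\phi_I'$, we obtain polynomials $\psi_I$ that satisfy (i) and $\sum_I\|\phi_I-\psi_I\|_2\le1/(2n)$. We number the nodes in increasing order of $p$. Then (iii) follows from \eqref{good} and Chebyshev's inequality. Any polynomial $\psi$ sufficiently close to $\sum_I\phi_I$ in $L^6$ satisfies (ii).
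\end{proof}

\section{The proof of Theorem~\ref{thm1}}

It remains to carry Lemma~\ref{tree} from $G_0$ to $G$. We do so by multiplying by a high power of a function that peaks on a subgroup.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\alpha,\lambda_0,\nu$ be as in Definition~\ref{def1}. Rays through lattice points are dense in the wall $\alpha^\perp$, and $q$ is homogeneous. So we may assume that $\lambda_0\in\widehat G$. Put
\[
a=\langle\nu,\alpha\rangle\ne0,\qquad b=\langle\nu,\lambda_0\rangle=q(\lambda_0)>0 .
\]
Let $v\in V_{\lambda_0}$ be a unit highest weight vector and set $\zeta(g)=\langle\Pi_{\lambda_0}(g)v,v\rangle$. Then $|\zeta|\le1$, with equality exactly on the stabilizer $H$ of the line $\mathbb Cv$. The group $H$ is the centralizer of $\lambda_0$. It is connected, it contains the maximal torus, and its roots are $\pm\alpha$. The restriction of $\zeta$ to $H$ is the character of weight $\lambda_0$, and $|\zeta(hg)|=|\zeta(g)|$ for $h\in H$.

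The map $h\mapsto(\operatorname{Ad}h|_{[\mathfrak h,\mathfrak h]},\zeta(h))$ is a homomorphism of $H$ onto $G_0$. It preserves Haar measure, and it pulls $(\ell,j)$ back to the irreducible representation of $H$ with highest weight $\ell\alpha+j\lambda_0$. Fix a large $n$. Through this map we regard the functions $\psi,\psi_i$ of Lemma~\ref{tree} as functions on $H$.

We extend these functions to $G$. The weight $\lambda_0$ is strictly positive on the simple roots other than $\alpha$. So we can choose an integer $M_0$ such that $\lambda=\ell\alpha+(j+M_0)\lambda_0$ is dominant for each of the finitely many pairs $(\ell,j)$ that occur. Let $Y\subset V_\lambda$ be the $H$-submodule generated by a highest weight vector $v_\lambda$. It is irreducible, with highest weight $\lambda$. Hence every matrix coefficient $\phi$ of $(\ell,j)$ satisfies
\[
\phi\,\zeta^{M_0}=\Phi\ \text{ on }H,\qquad\text{where }\Phi(g)=\langle\Pi_\lambda(g)u,w\rangle\text{ for some }u,w\in Y .
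\]
Since $H$ acts on $v$ by scalars, $u\otimes v^{\otimes M}$ lies in the $H$-submodule generated by $v_\lambda\otimes v^{\otimes M}$. It therefore lies in the copy of $V_{\lambda+M\lambda_0}$ inside $V_\lambda\otimes V_{\lambda_0}^{\otimes M}$. Thus $\Phi\zeta^M$ is a matrix coefficient of $\Pi_{\lambda+M\lambda_0}$, for every $M\ge0$. For large $M$ the point $\lambda+M\lambda_0+\kappa$ lies in the cone where $q=\langle\nu,\cdot\rangle$, so
\begin{equation}\label{linear}
q(\lambda+M\lambda_0+\kappa)=a\ell+bj+(M_0+M)b+\langle\nu,\kappa\rangle .
\end{equation}

Applying this extension term by term to $\psi$ and $\psi_i$, we obtain polynomials $\Psi$ and $\Psi_i$ on $G$. Put
\[
f=\zeta^M\Psi,\qquad\tilde f=\zeta^M\sum_{i\le N}\Psi_i .
\]
By \eqref{linear} and Lemma~\ref{tree}(i), for large $M$ there are positive integers $R_1<\dots<R_N$ with
\[
S_{R_J}\tilde f=\zeta^M\sum_{i\le J}\Psi_i,\qquad J=1,\dots,N.
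\]
Let $\cT h=\max_{J\le N}|S_{R_J}h|$. By Lemma~\ref{RM}, the norm of $\cT$ on $L^2(G)$ is at most $Cn$.

Next we let $M$ grow. Schur's orthogonality relations give
\[
\sigma_M:=\int_G|\zeta|^{2M}\,d\mu=\frac1{\dim V_{M\lambda_0}} .
\]
By Weyl's dimension formula, $\sigma_{2M}\ge c_0\sigma_M$ with $c_0=2^{-\dim G}$. Let $U_M=\{|\zeta|^{2M}\ge c_0/2\}$. Then $\sigma_{2M}\le\mu(U_M)+c_0\sigma_M/2$, and so
\begin{equation}\label{UM}
\mu(U_M)\ge c_0\sigma_M/2 .
\end{equation}
The probability measures $\sigma_M^{-1}|\zeta|^{2M}d\mu$ and $\mu(U_M)^{-1}\mathbf 1_{U_M}d\mu$ are $H$-invariant and concentrate on $H$ as $M\to\infty$. Therefore both converge weakly to the Haar measure of $H$.

We use the first of these limits together with Lemma~\ref{tree}(ii) and the bound $|\zeta|\le1$. For large $M$ we get
\[
\|f\|_2^2\lesssim n\sigma_M,\qquad\|f\|_6^6\lesssim n^3\sigma_M,\qquad\|f-\tilde f\|_2^2\lesssim n^{-2}\sigma_M .
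\]
We apply the second limit to the open set where $\max_J|\sum_{i\le J}\Psi_i|>n/5$. By Lemma~\ref{tree}(iii) and \eqref{UM}, for large $M$,
\[
\mu\big\{\cT\tilde f\ge(c_0/2)^{1/2}n/5\big\}\ge\mu(U_M)/3\ge c_0\sigma_M/6 .
\]
Since $\|\cT(f-\tilde f)\|_2^2\lesssim\sigma_M$, Chebyshev's inequality shows that, for large $n$,
\[
\mu\{\cT f\ge cn\}\ge c\,\sigma_M,
\]
where $c>0$ is independent of $n$ and $M$.

Now apply Lemma~\ref{amp} to $f/\sqrt n$, with $\sigma=\sigma_M$, $\Lambda=c\sqrt n$ and $A=Cn$. We obtain a polynomial $F$ with
\[
\|F\|_\infty\le1,\qquad\mu\{S^*F\ge c'n^{1/4}\}\ge c',
\]
where $c'>0$ is independent of $n$. Choose $n=n_k$ so that $c'n_k^{1/4}\ge4^k$. Lemma~\ref{div}, with $b_k=2^{-k}$ and $\Lambda_k=4^k$, then gives the required function.
\end{proof}

\section{The Extension to Invariant Laplacians}\label{Lap}

In this section $G=SU(2)\times SU(2)\times\T$. Let $L_r$ be the operators defined above on the first factor, and $J_r$ the same operators on the second. Let $D=-i\partial_\theta$ on the third factor. Fix $0<\gamma\le1$ and put
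\[
\cL=\sum_{r=1}^3L_r^2+\sum_{r=1}^3J_r^2+D^2+\gamma\,(DL_1+DJ_1+L_3J_3).
\]
This quadratic form is positive definite. So $\cL$ is the Laplace--Beltrami operator of a left-invariant metric, which tends to a bi-invariant metric as $\gamma\to0$. From here to the end of the section, $\lambda$ denotes an eigenvalue of $\cL$, $\mathcal P_\lambda$ is its spectral projection, and $S_R=\sum_{\lambda\le R}\mathcal P_\lambda$. By \cite{MMP}, or \cite[Theorem 1.2]{CDY}, we have $S_Rf\to f$ a.e. whenever
\begin{equation}\label{MMPcond}
\sum_\lambda\log^2(2+\lambda)\,\|\mathcal P_\lambda f\|_2^2<\infty .
\end{equation}
We show that this condition is optimal.

\begin{theorem}\label{thm2}
Let $w:[0,\infty)\to[0,\infty)$ be locally bounded, with $w(\lambda)=o(\log^2\lambda)$ as $\lambda\to\infty$. Then there is a continuous function $f$ on $G$ such that
\[
\sum_\lambda w(\lambda)\|\mathcal P_\lambda f\|_2^2<\infty\qquad\text{and}\qquad\limsup_{R\to\infty}|S_Rf|=\infty\quad\text{a.e.}
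\]
\end{theorem}

The proof follows a wave through a resonance, as in the Landau--Zener model \cite{Ze}. After a phase is removed, one component of the wave has opposite signs before and after the resonance. Integration against $dt/t$ then produces a logarithm, as in Fefferman's example \cite{F2} for rectangular sums.

Let $N$ be a large integer and set
\[
\ell=N^{22},\qquad j=N^9,\qquad\delta=N^{-4},\qquad\text{so that }\ell\delta=j^2 .
\]
If $(z_1,z_2)$ is the first row of an element of $SU(2)$, put $r=|z_1|^2$, $x=\arg(z_1/z_2)$ and $\omega=\arg(z_1z_2)$. Under Haar measure these are independent and uniformly distributed. On the second factor we write $y$ in place of $x$. For $|m|\le\ell$ define the orthonormal functions
\[
e^\ell_m=c_mz_1^{\ell+m}z_2^{\ell-m}=p^\ell_m(r)e^{i\ell\omega}e^{imx},\qquad c_s^2=\frac{\Gamma(2\ell+2)}{\Gamma(\ell+s+1)\Gamma(\ell-s+1)},
\]
and put $e^\ell_m=p_m^\ell=0$ for $|m|>\ell$. On polynomials in $z_1,z_2$ we have $2L_1=z_2\partial_1+z_1\partial_2$ and $2L_3=z_1\partial_1-z_2\partial_2$. Therefore $L_3e_m^\ell=me_m^\ell$ and
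\[
L_1e^\ell_m=\tfrac12(w_me^\ell_{m+1}+w_{m-1}e^\ell_{m-1}),\qquad w_m=\big((\ell-m)(\ell+m+1)\big)_+^{1/2}.
\]
Define a contraction $\cM$ and an isometry $\cM_0$ from $L^2(\T^2)$ to $L^2(G)$ by
\[
\cM(e^{i(mx+m'y)})=e^\ell_m\otimes e^j_{m'}\otimes e^{i\theta},\qquad\cM_0u=(e^\ell_0\otimes e^j_0\otimes e^{i\theta})\,u(x,y).
\]
Let $\cL'=\gamma^{-1}(\cL-\ell(\ell+1)-j(j+1)-1)$, and write $D_x=-i\partial_x$, $D_y=-i\partial_y$. Then
\[
\cL'\cM=\cM B,\qquad B=A^\ell_x+A^j_y+D_xD_y,
\]
where $A^\ell_xe^{imx}=\frac12(w_me^{i(m+1)x}+w_{m-1}e^{i(m-1)x})$ and $A^j_y$ is defined in the same way. The operator $B$ is self-adjoint, and the kernel of $\cM$ reduces it. Hence $e^{-it\cL'}\cM=\cM e^{-itB}$.

\begin{lemma}\label{approx}
Let $B_0=\ell\cos x+j\cos y+D_xD_y$. For smooth $u$ on $\T^2$,
\begin{align*}
\|(B-B_0)u\|_2&\lesssim\|u\|_2+\ell^{-1}\|\partial_x^2u\|_2+j^{-1}\|\partial_y^2u\|_2,\\
\|(\cM-\cM_0)u\|_2&\lesssim\ell^{-1/2}\|\partial_xu\|_2+j^{-1/2}\|\partial_yu\|_2 .
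\end{align*}
\end{lemma}

\begin{proof}
The first bound follows from $|w_m-\ell|\lesssim1+m^2/\ell$, which holds for all integers $m$.

For the second, $\cM-\cM_0$ maps distinct exponentials to orthogonal functions. So it suffices to show that $\|p^\ell_m-p^\ell_0\|^2_{L^2[0,1]}\lesssim m^2/\ell$. This is trivial for $|m|>\ell/2$. For $|m|\le\ell/2$, Euler's beta integral gives
\[
\int_0^1p^\ell_mp^\ell_0\,dr=\frac{c_mc_0}{c_{m/2}^2}\ge e^{-Cm^2/\ell},
\]
because the second derivative of $\log c_s$ is $O(1/\ell)$ on $|s|\le\ell/2$.
\end{proof}

Choose a smooth function $0\le\chi\le1$, supported in $[\delta,4\delta]$ and equal to $1$ on $[2\delta,3\delta]$, with $|\chi^{(k)}|\lesssim\delta^{-k}$ for $k\le2$. Define
\[
\eta=y-\tfrac12t^2\ell\sin x,\qquad Z=j\int_0^te^{\frac i2s^2\ell\sin x}\,ds,\qquad V=e^{-i\eta}\exp\big(-i\re(e^{i\eta}Z)\big),
\]
and
\[
U(t)=e^{-it\ell\cos x}\chi(x)V(t,x,y),\qquad f_0=\cM_0U(0)=\cM_0(\chi(x)e^{-iy}).
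\]

\begin{lemma}\label{wave}
For $|t|\le N/j$ we have $\|e^{-it\cL'}f_0-\cM_0U(t)\|_2\lesssim\delta^{1/2}/N$.
\end{lemma}

\begin{proof}
Differentiation gives $i\partial_tV=(t\ell\sin x\,D_y+j\cos y)V$. Hence
\[
(i\partial_t-B_0)U=-e^{-it\ell\cos x}D_xD_y(\chi V).
\]
Let $|t|\le N/j$ and $\delta\le x\le4\delta$. Then $\ell\sin x$ is comparable to $j^2$, so $|Z|\lesssim1$ by the boundedness of Fresnel integrals. Also
\[
|\partial_x\eta|+|\partial_x^2\eta|\lesssim\ell t^2\le N^6,\qquad|\partial_xZ|\lesssim j\ell|t|^3\le N^7,
\]
and $|\partial_x^2Z|\lesssim j\ell^2|t|^5+j\ell|t|^3\lesssim N^{13}$. It follows that $|\partial_x^k\partial_y^{k'}(\chi V)|\lesssim N^{7k}$ for $k,k'\le2$. The first two $x$-derivatives of $t\ell\cos x$ are $O(N^{10})$ and $O(N^{14})$. Thus $|\partial_x^kU|\lesssim N^{10k}$ and $|\partial_y^kU|\lesssim1$ for $k\le2$.

All these functions are supported in a set of measure $O(\delta)$. Lemma~\ref{approx} now yields
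\[
\|(i\partial_t-B)U\|_2\lesssim N^7\delta^{1/2},\qquad\|(\cM-\cM_0)U(t)\|_2\lesssim\delta^{1/2}/N .
\]
By Duhamel's formula, $\|e^{-itB}U(0)-U(t)\|_2\lesssim(N/j)N^7\delta^{1/2}=\delta^{1/2}/N$. The lemma follows on combining these bounds with $e^{-it\cL'}\cM=\cM e^{-itB}$.
\end{proof}

\begin{lemma}\label{block}
There is $c>0$ such that, for every large $N$, some polynomial $F_N$ on $G$ satisfies
\[
\|F_N\|_\infty\le1,\qquad\Lip F_N\le N^{42},\qquad\mu\{S^*F_N\ge c\log N\}\ge c .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac12,\frac12]$, and supported in $[-1,1]$. Put
\[
K(t)=\frac{\varphi(jt/N)-\varphi(jt)}t,\qquad\cT h(g)=\sup_{\xi\in\mathbb R}\Big|\int K(t)e^{it\xi}(e^{-it\cL'}h)(g)\,dt\Big| .
\]
The function $K$ is odd, nonnegative for $t>0$, and supported where $1/(2j)\le|t|\le N/j$. Moreover $\int_0^\infty K=\log N$. So $\cT$ is sublinear, commutes with all $\tau_g$, and has norm at most $2\log N$ on $L^2$. The function $\xi\mapsto\int K(t)e^{it\xi}dt$ vanishes at infinity, and its total variation is at most $2\|\widehat\varphi\|_1$. Summation by parts gives
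\begin{equation}\label{dom}
\cT h\lesssim S^*h\qquad\text{for every polynomial }h .
\end{equation}

We bound $\cT f_0$ from below by taking $\xi=\ell\cos x$ at the point $g$. Lemma~\ref{wave} and Minkowski's inequality give
\begin{equation}\label{lower}
\cT f_0\ge|\cM_0W|-\mathcal E,\qquad W=\chi\int K(t)V\,dt,\qquad\|\mathcal E\|_2\lesssim\frac{\delta^{1/2}\log N}{N}.
\end{equation}
The mean of $V$ over $y$ is $\Phi(Z)$, where
\[
\Phi(Z)=\frac1{2\pi}\int_0^{2\pi}e^{-i\eta}\exp\big(-i\re(e^{i\eta}Z)\big)\,d\eta=\frac{-iZ}{2\pi|Z|}\int_0^{2\pi}\cos\eta\,\sin(|Z|\cos\eta)\,d\eta .
\]
Thus $\Phi$ is odd and $1$-Lipschitz, and $|\Phi(Z)|\ge|Z|/\pi$ for $|Z|\le\pi/2$.

Fix $x\in[2\delta,3\delta]$. The function $Z$ is odd in $t$. For $t>0$, an integration by parts gives
\[
|Z-Z_\infty|\le\frac2{jt},\qquad Z_\infty=e^{i\pi/4}j\sqrt{\frac{\pi}{2\ell\sin x}},\qquad0.7\le|Z_\infty|\le1 .
\]
Therefore the mean of $W$ over $y$ equals
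\[
2\int_0^\infty K(t)\Phi(Z)\,dt=2\Phi(Z_\infty)\log N+O(1).
\]
Its modulus is at least $\frac13\log N$ for large $N$. Since $|W|\le2\log N$, we have $|W|\ge\frac16\log N$ for at least a proportion $1/12$ of the values of $y$.

By Stirling's formula, $p^\ell_0(r)$ is comparable to $\ell^{1/4}(4r(1-r))^{\ell/2}$. It is thus $O(\ell^{1/4})$ everywhere, and comparable to $\ell^{1/4}$ for $|r-\frac12|\le\ell^{-1/2}$. The same holds with $j$ in place of $\ell$. Put
\[
f=(\ell j)^{-1/4}f_0,\qquad\sigma=\delta(\ell j)^{-1/2}.
\]
Then $|f|\lesssim1$ and $\|f\|_2^2\lesssim\sigma$, so also $\|f\|_6^6\lesssim\sigma$. Further, $(\ell j)^{-1/4}|\cM_0W|\gtrsim\log N$ on a set of measure $\gtrsim\sigma$. By \eqref{lower} and Chebyshev's inequality,
\[
\mu\{\cT f\ge c\log N\}\ge c\,\sigma .
\]
Finally, $f$ is a bounded multiple of the product of $(2z_1z_2)^\ell\chi(x)$, of $(2z_1'z_2')^je^{-iy}$ on the second factor, and of $e^{i\theta}$. Since $|2z_1z_2|\le1$ and $|\nabla x|\lesssim|z_1z_2|^{-1}$, and likewise for $y$, we get $\Lip f\lesssim\ell$. As $\ell/\sigma=N^{41.5}$, the claim follows from Lemma~\ref{amp} and \eqref{dom}.
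\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\|F\|_w^2=\sum_\lambda w(\lambda)\|\mathcal P_\lambda F\|_2^2$. This seminorm is invariant under all $\tau_g$. We have $\|F_N\|_2\le1$ and
\[
\sum_\lambda\lambda\|\mathcal P_\lambda F_N\|_2^2=\|\nabla F_N\|_2^2\lesssim N^{84}.
\]
Splitting the sum at $\lambda=N^{100}$ shows that $\|F_N\|_w=o(\log N)$. Choose $N_k$ with $\log N_k\ge4^k$ and $\|F_{N_k}\|_w\le4^{-k}\log N_k$. Apply Lemma~\ref{div} to the functions $F_{N_k}$, with $\Lambda_k=c\log N_k$ and $b_k=2^k/\log N_k$. Then $\beta=\infty$, and the resulting function satisfies $\|f\|_w\le\sum_k2^{-k}<\infty$.
\end{proof}

\section{An application concerning cubic partial sums}\label{APP}

On a torus, the cubic partial sums of every $L^2$ function converge a.e. \cite{F1}. They have two natural analogues. On a classical group one can bound the coordinates $\lambda_i$ of the highest weight in the standard basis $e_i$. On any simple group one can bound the Dynkin labels $m_i=\langle\lambda,\alpha_i^\vee\rangle$.

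\begin{theorem}\label{App1}
In each of the following cases, some continuous function on $G$ has partial sums $S_Rf$ that are unbounded almost everywhere.
\begin{enumerate}
\item[(a)] $G$ is $U(n)$ or $Sp(n)$ with $n\ge2$, or $SO(n)$ with $n\ge4$, and $q(\lambda)=\max_i|\lambda_i|$.
\item[(b)] $G$ is simple of rank at least two, and $q(\lambda)=\max_im_i$ or $q(\lambda)=\sum_im_i$.
\item[(c)] $G$ is nonabelian of rank at least two, and $q$ is the gauge of a Weyl-invariant convex polytope none of whose facet normals is orthogonal to a root.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm1}, it suffices to check that $q$ is oblique.

In case (a), take $\alpha=e_1-e_2$ and $\nu=e_1$. Let $\lambda_0$ have positive coordinates with $\lambda_1=\lambda_2>\lambda_3>\cdots$.

For the first gauge in (b), take adjacent simple roots $\alpha_i$ and $\alpha=\alpha_k$, and put $\nu=\alpha_i^\vee$. Let $\lambda_0$ have $m_k=0$, $m_i=2$, and all other labels equal to $1$. The second gauge is linear, with $\nu=\sum_i\alpha_i^\vee\ne0$. Hence $\langle\nu,\alpha\rangle\ne0$ for some simple root $\alpha$, and any point in the interior of the corresponding wall serves as $\lambda_0$.

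In case (c), the chamber is a finite union of polyhedral cones of full dimension, on each of which $q$ is the pairing with a facet normal. Let $\alpha$ be any simple root. A generic point of the corresponding wall is nonzero and has a neighborhood in $\mathcal C$ that lies in one of these cones.
\end{proof}

Polytopes as in (c) always exist: take the polar of the convex hull of a finite Weyl-invariant set of regular vectors that surrounds the origin. Combining (c) with \cite{F1}, we obtain a characterization of tori. A compact connected Lie group of rank at least two is abelian if and only if, for every Weyl-invariant convex polytope containing $0$ in its interior, the partial sums of every $L^2$ function converge a.e.

\section{An application concerning moduli of continuity}\label{MOD}

Bakhbukh and Nikishin \cite{BN} showed that rectangular sums on $\T^2$ can diverge on a set of positive measure for a function with modulus of continuity $O(1/\log(1/t))$. The same threshold appears for the one-parameter sums of Section~\ref{Lap}.

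\begin{proposition}
Let $G$, $\cL$ and $S_R$ be as in Section~\ref{Lap}, and let $\omega(f,t)$ denote the uniform modulus of continuity of $f$.
\begin{enumerate}
\item[(a)] If $\omega(f,t)=O(\log^{-s}(1/t))$ for some $s>1$, then $S_Rf\to f$ a.e.
\item[(b)] There is a function $f$ with $\omega(f,t)=O(\log^{-1}(1/t))$ such that $S_Rf$ diverges a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is a standard consequence of \eqref{MMPcond}. Smoothing $f$ at scale $R^{-1/2}$ gives $\|f-S_Rf\|_2\lesssim\omega(f,R^{-1/2})$. Hence $\sum_kk\|f-S_{2^k}f\|_2^2<\infty$, which implies \eqref{MMPcond}.

For (b), apply Lemma~\ref{div} to the functions $F_{N_k}$ of Lemma~\ref{block}, for large $k$, with $N_k=2^{2^k}$ and $b_k=2^{-k}$. Then $\beta>0$, so $S_Rf(x)$ fails to converge to $f(x)$ for almost every $x$. It cannot converge to another limit on a set of positive measure, because $S_Rf\to f$ in $L^2$. Finally, split the sum below at the largest $k$ with $N_k^{42}\le t^{-1/2}$. For small $t$ this gives
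\[
\omega(f,t)\le\sum_k2^{-k}\min(2,N_k^{42}t)\lesssim\frac1{\log(1/t)} .\qedhere
\]
\end{proof}

\end{document}
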